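# An elementary proof of stability for steady states with jumps in reaction–diffusion–ODE systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Härting, Marciniak-Czochra and Takagi gave conditions under which a discontinuous steady state of two ODEs coupled to one reaction–diffusion equation is stable against perturbations that may be large on a small set. We give a short proof that uses no spectral, resolvent or semigroup theory. The ODE variables are replaced by one damped oscillator, and an explicit quadratic identity supplies an energy. The proof also removes one hypothesis and enlarges the admissible measure of the exceptional set from $\varepsilon^4$ to the optimal order $\varepsilon$.

## 1. Background and result

Let $I=(0,l)$ and $D>0$. Let $Q\subset\mathbb R^3$ be a compact box, $f\in C^2(Q;\mathbb R^2)$ and $g\in C^2(Q)$. Consider

$$
u_t=f(u,v),\qquad v_t=Dv_{xx}+g(u,v),\qquad v_x(t,0)=v_x(t,l)=0, \tag{1}
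$$

with initial data $(u_0,v_0)$.

Solutions take values in $Q$, where the nonlinearities are given. This is how Assumption 2.1 of [HMT] is used there: the proof bounds $u-\tilde u$ at all times by the size of the box. Section 4.2 shows that the theorem is false without such a bound.

The reader may take solutions to be classical, as in [HMT]. We use only that $u$ is measurable and $C^1$ in $t$, that $v$ is continuous on $[0,\infty)\times\bar I$, and that $v_t,v_{xx}\in L^2_{\rm loc}((0,\infty);L^2(I))$. A steady state is a time-independent solution $(\tilde u,\tilde v)$. Thus $\tilde v\in H^2(I)$, while $\tilde u$ may jump.

Following Weinberger [W], a steady state is called **$(\varepsilon_0,A)$-stable** if, whenever $0<\varepsilon<\varepsilon_0$ and $R\subset I$ is measurable with $|I\setminus R|<\varepsilon^4$, the inequality

$$
\|u_0-\tilde u\|_{L^\infty(R)}^2+\|v_0-\tilde v\|_{H^1}^2<\varepsilon^2
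$$

implies

$$
\|u(t)-\tilde u\|_{L^\infty(R)}^2+\|v(t)-\tilde v\|_{H^1}^2<A\varepsilon^2\qquad\text{for all }t>0.
$$

### 1.1 What was known

Let $J(x)$ be the Jacobian of $(f,g)$ at $(\tilde u(x),\tilde v(x))$. Let $J_{ii}$ be $J$ with row and column $i$ deleted, and put $S=\sum_{i=1}^3\det J_{ii}$.

**Theorem A** ([HMT, Theorem 2.4]). *Suppose that $\tilde u$ has finitely many discontinuities and that, for some $\kappa>0$ and all $x$,*

- (A1) $\operatorname{tr}J<0$ *and* $S\operatorname{tr}J<\det J<0$;
- (A2) $S\operatorname{tr}J_{33}\le\det J+\operatorname{tr}J\,\det J_{33}$;
- (A3) $0<3\det J_{33}\le\operatorname{tr}J\operatorname{tr}J_{33}+S$;
- (A4) $g_v(\tilde u,\tilde v)\le-3\kappa$ *and* $\det J_{33}\ge-3\kappa\operatorname{tr}J_{33}\ge18\kappa^2$.

*Then $(\tilde u,\tilde v)$ is $(\varepsilon_0,A)$-stable for some $\varepsilon_0,A>0$.*

The proof in [HMT, §§4.1–4.2] extends Weinberger's argument for a particular model and takes about sixty numbered displays. It reduces the resolvent equation to a Sturm–Liouville problem and proves coercivity in two ranges of the spectral parameter, one of which requires the sign analysis of a quintic. It then derives sectorial estimates and decay of an analytic semigroup. Two weighted energy identities and a system of integral inequalities finish the argument.

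I know of no simpler proof in the literature. Later work by Cygan, Marciniak-Czochra, Karch and Suzuki [CMKS] and by Kowall, Marciniak-Czochra and Münnich [KMM] establishes linearization principles for much more general systems, again by spectral and semigroup methods. Those principles concern perturbations that are small in $L^\infty$ on the whole domain. They exclude continuous data near a discontinuous steady state, and so do not contain Theorem A.

### 1.2 What is new

Write

$$
J=\begin{pmatrix}M&b\\ c^{T}&-a\end{pmatrix},\qquad M\in\mathbb R^{2\times2},\quad b,c\in\mathbb R^2,
$$

and define the bounded measurable functions

$$
\tau=-\operatorname{tr}M,\qquad \Delta=\det M,\qquad p=\det J_{11}+\det J_{22},\qquad h=-\det J .
$$

Our hypothesis is that, for some $\kappa_0>0$ and all $x\in I$,

$$
a,\tau,\Delta\ge\kappa_0,\qquad h>0,\qquad \tau p\ge h+a\Delta. \tag{H}
$$

As in Theorem A, $h$ need not be bounded away from zero.

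**Theorem 1.** *Assume* (H). *There are $\varepsilon_0\in(0,1]$ and $C_0>0$ with the following property. If $0<\varepsilon<\varepsilon_0$ and*

$$
|I\setminus R|\le\varepsilon,\qquad \|u_0-\tilde u\|_{L^\infty(R)}\le\varepsilon,\qquad \|v_0-\tilde v\|_{H^1}\le\varepsilon,
$$

*then*

$$
\|u(t)-\tilde u\|_{L^\infty(R)}+\|v(t)-\tilde v\|_{H^1}\le C_0\varepsilon\qquad\text{for all }t\ge0 .
$$

**Theorem 1 implies Theorem A.** Condition (A4) gives the lower bounds on $a,\tau,\Delta$, and (A1) gives $h>0$. Condition (A2) reads

$$
-\tau(p+\Delta)\le-h-(\tau+a)\Delta,
$$

which is $\tau p\ge h+a\Delta$. Since $\varepsilon^4\le\varepsilon$, we may take $A=2C_0^2$.

The main contribution is the proof, which is contained entirely in Section 2. Its tools are the $2\times2$ Cayley–Hamilton identity, integration by parts and cosine series. It gives three improvements at no extra cost:

1. The exceptional set may have measure $\varepsilon$. This order is optimal (Section 4.1).
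2. The upper bound in (A3) is unnecessary.
3. The function $\tilde u$ need only be measurable.

Two ideas are borrowed. The splitting of $I$ into $R$ and its complement, followed by a continuity argument, comes from [W, HMT]. Writing a product of two differential expressions as a time derivative plus a nonnegative form is the classical construction of storage functions in control theory [BW, WT].

## 2. Proof of Theorem 1

The letters $C$ and $\gamma$ denote positive constants that may change from line to line. They depend only on the system and the steady state, and never on $x,t,T,\varepsilon,R$ or the solution. We write $\|\cdot\|_q$ for the norm of $L^q(I)$.

Since $\operatorname{adj}M=-(M+\tau)$, we have

$$
M(M+\tau)=-\Delta,\qquad p=a\tau-c\cdot b,\qquad h=a\Delta-c\cdot(M+\tau)b. \tag{2}
$$

The first identity is Cayley–Hamilton. The other two follow by expanding the determinants that define $p$ and $h$.

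### 2.1 The oscillator

**Lemma 2.** *Fix $x$. For a $C^2$ function $w(t)$, put*

$$
\psi=w''+\tau w'+\Delta w,\qquad j=aw''+pw'+hw .
$$

*There are quadratic forms $U\ge\gamma(w^2+w'^2)$ and $V\ge0$ in $(w,w')$, with coefficients bounded and measurable in $x$, such that*

$$
U'+\gamma U\le C\psi^2,\qquad V'+\gamma h\psi^2\le j\psi. \tag{3}
$$

*Proof.* Let $U=w'^2+(w'+\tau w)^2+2\Delta w^2$. Then

$$
U'=-2\tau(w'^2+\Delta w^2)+2\psi(2w'+\tau w),
$$

and Young's inequality gives the first estimate.

Let $\mu=\max(h,a\Delta)$ and $\nu=\min(h,a\Delta)$, and put

$$
V=\tfrac12(p+a\tau)w'^2+\mu ww'+\tfrac12(\tau h+\Delta p)w^2 .
$$

By (H), $p>0$ and $(p+a\tau)(\tau h+\Delta p)\ge\tau p\,(h+a\Delta)\ge\mu^2$. Hence $V\ge0$.

Multiplying out $j\psi$ and using $\mu+\nu=h+a\Delta$ gives the key identity

$$
j\psi-V'=\big(aw''^2+\nu ww''+\Delta hw^2\big)+(\tau p-\mu)w'^2 .
$$

Here $\nu^2\le\mu\nu=a\Delta h$, and $\tau p-\mu\ge\nu$ by (H). Therefore

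$$
j\psi-V'\ \ge\ \tfrac12aw''^2+\tfrac12\Delta hw^2+\nu w'^2 .
$$

Each coefficient on the right is at least $\gamma h$, because $h$ is bounded and $a,\Delta\ge\kappa_0$. Since $\psi^2\le C(w''^2+w'^2+w^2)$, the second estimate follows. ∎

By (2), every entry of $e^{tM}$ solves $w''+\tau w'+\Delta w=0$. The first estimate in (3) therefore also gives

$$
|e^{tM(x)}|\le Ce^{-\gamma t}\qquad(t\ge0,\ x\in I). \tag{4}
$$

### 2.2 The stability estimate

Put $\phi=u-\tilde u$ and $\psi=v-\tilde v$. By Taylor's formula on $Q$,

$$
\phi_t=M\phi+b\psi+r,\qquad \psi_t=D\psi_{xx}+c\cdot\phi-a\psi+s, \tag{5}
$$

where $|r|+|s|\le C(|\phi|^2+\psi^2)$ and $\psi_x=0$ at $x=0,l$.

After discarding a null set from $R$, we have $|\phi(0)|\le\varepsilon$ everywhere on $R$. Set

$$
m(t)=\sup_R|\phi(t)|+\|\psi(t)\|_\infty .
$$

This function is continuous, since $u_t$ is bounded and $v$ is continuous. Also $m(0)\le C\varepsilon$.

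**Claim.** *If $m\le\sqrt\varepsilon$ on $[0,T]$, then $m+\|\psi\|_{H^1}\le C_0\varepsilon$ on $[0,T]$, with $C_0$ depending only on the system and the steady state.*

The Claim implies the theorem. Enlarge $C_0\ge1$ so that $m(0)\le C_0\varepsilon$, and take $\varepsilon_0=C_0^{-2}$. Then $C_0\varepsilon<\sqrt\varepsilon$, so $m$ cannot reach $\sqrt\varepsilon$ at any first time. The Claim therefore applies for every $T$.

We prove the Claim in three steps, working on $[0,T]$.

**Step 1. Replace the ODEs by the oscillator.** Let $\omega=\varepsilon+\mathbf 1_{I\setminus R}$, so that $\|\omega\|_1\le C\varepsilon$. Then

$$
|\phi(0)|+|r|+|s|\le C\omega .
$$

On $R$ this follows from $m^2\le\varepsilon$ and the bound on the data. Off $R$ it follows from the boundedness of $Q$.

For each $x$, define $w$ by

$$
w_{tt}+\tau w_t+\Delta w=\psi,\qquad w(0)=w_t(0)=0,
$$

and let $j,U,V$ be as in Lemma 2. Put

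$$
\rho=\phi-bw_t-(M+\tau)bw .
$$

By (5) and the first identity in (2),

$$
\rho_t=M\phi-Mbw_t+\Delta bw+r=M\rho+r,\qquad \rho(0)=\phi(0).
$$

Variation of constants and (4) give $|\rho|\le C\omega$.

The other two identities in (2) give $a\psi-c\cdot\phi=j-c\cdot\rho$. With $F=c\cdot\rho+s$, the second equation in (5) becomes

$$
\psi_t-D\psi_{xx}+j=F,\qquad \|F(t)\|_1\le C\varepsilon. \tag{6}
$$

**Step 2. The energy inequality.** For every $y\in I$ we have $\|\psi\|_\infty^2\le2\psi(y)^2+2l\|\psi_x\|_2^2$. Multiply by $h(y)$ and integrate in $y$. Since $\int_Ih>0$,

$$
\|\psi\|_\infty^2\le C\int_I(\psi_x^2+h\psi^2)\,dx. \tag{7}
$$

Now multiply (6) by $\psi$ and integrate by parts. The second estimate in (3), together with (7), gives

$$
\frac d{dt}\int_I\big(\tfrac12\psi^2+V\big)\,dx+\gamma\|\psi\|_\infty^2\le C\varepsilon\|\psi\|_\infty .
$$

For $\eta>0$, put $E=\int_I(\frac12\psi^2+V+\eta U)\,dx$. Adding $\eta$ times the integral of the first estimate in (3), we obtain

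$$
E'+\gamma\|\psi\|_\infty^2+\eta\gamma\int_IU\,dx\le C\varepsilon\|\psi\|_\infty+C\eta\|\psi\|_\infty^2 .
$$

Fix $\eta$ with $C\eta\le\gamma/2$. Young's inequality and $V\le CU$ then give, with new constants,

$$
E'+\gamma E\le C\varepsilon^2 .
$$

Since $E(0)=\frac12\|\psi(0)\|_2^2\le\varepsilon^2$, it follows that $E\le C\varepsilon^2$. Thus $\psi$, $w$ and $w_t$ have $L^2$ norms at most $C\varepsilon$. The same is then true of $w_{tt}=\psi-\tau w_t-\Delta w$, and hence of $j$.

**Step 3. Recover the stated norms.** By (6) and Step 2,

$$
\|\psi_t-D\psi_{xx}\|_1\le C\varepsilon .
$$

For $n\ge1$, let $k_n=n\pi/l$ and $\psi_n(t)=\sqrt{2/l}\int_I\psi\cos(k_nx)\,dx$. Then $|\psi_n'+Dk_n^2\psi_n|\le C\varepsilon$ uniformly in $n$, so

$$
|\psi_n(t)|\le|\psi_n(0)|+C\varepsilon k_n^{-2}.
$$

By Parseval's identity,

$$
\|\psi_x(t)\|_2^2=\sum_{n\ge1}k_n^2\psi_n(t)^2\le2\|\psi_x(0)\|_2^2+C\varepsilon^2\sum_{n\ge1}k_n^{-2}\le C\varepsilon^2 .
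$$

Together with Step 2 and (7), this gives $\|\psi\|_{H^1}+\|\psi\|_\infty\le C\varepsilon$.

Finally, on $R$ we have $|\phi(0)|\le\varepsilon$ and $|\phi_t-M\phi|=|b\psi+r|\le C\varepsilon$. By (4), $|\phi|\le C\varepsilon$ on $R$. This proves the Claim and Theorem 1. ∎

## 3. Two consequences

**One ODE** ([HMT, Theorem 2.3]). *Let $u$ be scalar, and let $B(x)$ be the $2\times2$ Jacobian at the steady state. Suppose that $f_u,g_v\le-c_1<0$ and $\det B>0$ there. Then the conclusion of Theorem 1 holds.*

*Proof.* Adjoin the equation $z_t=-z$ with the solution $z\equiv0$. For the enlarged system,

$$
a=-g_v,\qquad \Delta=-f_u,\qquad \tau=1+\Delta,\qquad h=\det B,\qquad p=a+h .
$$

Hence $\tau p-h-a\Delta=a+\Delta h>0$, and (H) holds. ∎

**One fast ODE.** *Suppose that, at the steady state, $-\partial f_2/\partial u_2$, $a$, $\det J_{11}$ and $\det J_{33}$ are bounded below by a positive constant, and that $\det J<0$. Replace the second ODE by $\delta\,\partial_tu_2=f_2$. Then the conclusion of Theorem 1 holds for each sufficiently small $\delta>0$.*

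*Proof.* The second row of $J$ is divided by $\delta$. For small $\delta$, the new quantities satisfy $\tau,p,\Delta\ge\gamma/\delta$, $h>0$ and $h+a\Delta\le C/\delta$. So (H) holds. ∎

This contains the stability transfer theorem [HMT, Theorem 2.6]. There the reduced Jacobian $B$ is the Schur complement of $\partial f_2/\partial u_2$ in $J$. Consequently $\det J_{33}$, $\det J_{11}$ and $\det J$ equal $\partial f_2/\partial u_2$ times, respectively, the two diagonal entries and the determinant of $B$. The hypotheses of that theorem then give the required bounds.

## 4. Remarks on the hypotheses

This section is not used in the proofs above.

### 4.1 The improvements

Hypothesis (H) does not imply (A3). The matrix

$$
J=\begin{pmatrix}0&1&0\\-10&-2&1\\8&-4&-1\end{pmatrix}
$$

has $(a,\tau,\Delta,p,h)=(1,2,10,6,2)$. It satisfies (H), whereas (A3) would require $30\le22$.

To see that the order $|I\setminus R|\le\varepsilon$ is optimal, take $f=u-u^3$ and $g=u-v$ on the invariant box $[-2,2]^2$. The steady state $(-1,-1)$ satisfies the one-ODE hypotheses of Section 3.

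Let $v_0=-1$. Choose a continuous $u_0$ with values in $[-1,1]$ that equals $-1$ outside an interval $I\setminus R$ of length $\theta$ and equals $1$ on half of that interval. The initial error on $R$ is zero. Since $\pm1$ are equilibria of the ODE, $\int_I\phi\ge\theta$ at all times. The equation $(\int_I\psi)'=\int_I\phi-\int_I\psi$ gives

$$
\int_I\psi(t)\,dx\ge\theta(1-e^{-t}).
$$

A bound $\|\psi(t)\|_{H^1}\le C_0\varepsilon$ for all $t$ therefore forces $\theta\le C\varepsilon$.

### 4.2 A bound on the solutions is necessary

Assumption 2.1(2) of [HMT] is worded asymptotically: solutions starting in the box approach a smaller box as $t\to\infty$. If this were read as permitting arbitrarily large excursions in the meantime, Theorem A would be false. We give an example with one ODE; adjoining $z_t=-z$ gives one with two.

Let $I=(0,1)$ and $D=100$. Choose smooth functions on $\mathbb R$ as follows.

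- $|\sigma|\le1$, with $\sigma=1$ on $(-\infty,0.6]$ and $\sigma=-1$ on $[0.8,\infty)$.
- $|\beta|\le1$, with $\beta=1$ near $-\infty$ and $\beta=-1$ near $+\infty$. Its zeros are exactly $0,\frac12,1$, and they are simple.
- $k\ge0$, with $k=0$ on $[-1,1]$ and $k(u)\to\infty$ as $|u|\to\infty$.

Put

$$
f=\sigma(v)\,\frac{u(u^2-1)}{u^2+1},\qquad g=\beta(v)+k(u).
$$

Solutions are global because $|f|\le|u|$. The Jacobian at $(0,0)$ is $\operatorname{diag}(-1,\beta'(0))$ with $\beta'(0)<0$, so the stability conditions hold.

Take continuous data with values in $[-2,2]\times[-1,2]$. By comparison, $v\ge-1$ and $\liminf_t\min_xv\ge0$. If $|u_0|\le1$, then $|u|\le1$ for all time and $\limsup_t\max_xv\le1$.

Suppose instead that $|u_0|>1$ on some interval. We show that $\min_xv>\frac12$ at some time. Assume not, and write $\bar v=\int_Iv$. The Neumann heat kernel satisfies

$$
|K_t-1|\le\Theta(t):=2\sum_{n\ge1}e^{-Dn^2\pi^2t},\qquad \Theta(1)\le\tfrac12,\qquad\int_0^\infty\Theta\,dt=\frac1{300}.
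$$

Since $v+1\ge0$ and $g\ge-1$, Duhamel's formula gives

$$
\tfrac32\ge\min_xv(t+1)+1\ge\tfrac12(\bar v(t)+1)-1,
$$

so $\bar v\le4$. Using $|g|\le g+2$ and $\bar v'=\int_Ig$, we get $\int_0^T\|g\|_1\,dt\le5+2T$. As $\|v_0\|_1\le2$, Duhamel's formula now yields

$$
\int_0^T\big(\max_xv-\min_xv\big)\,dt\le\frac{7+2T}{150}.
$$

The times in $[0,T]$ at which $\max_xv>0.6$ thus have measure at most $(7+2T)/15$. Hence $\int_0^T\sigma(v)\,dt\to\infty$ for every $x$, and separation of variables shows that $|u|\to\infty$ wherever $|u_0|>1$. By Fatou's lemma, $\bar v'\to\infty$, contradicting $\bar v\le4$.

Once $\min_xv>\frac12$, comparison gives $\liminf_t\min_xv\ge1$. Eventually $\sigma(v)=-1$, so $\limsup_t\max_x|u|\le1$. Then $k(u)\to0$ and $v\to1$ uniformly.

Every solution from the box therefore approaches the smaller box $[-1,1]\times[0,1]$. Yet an arbitrarily narrow bump in $u_0$ of height greater than $1$ drives $v$ from $0$ to $1$. So $(0,0)$ is not $(\varepsilon_0,A)$-stable under the purely asymptotic reading.
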